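\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Geometrically elliptic quartics as double covers]
{Geometrically elliptic quartic curves \\ as inseparable double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14G17, 14H05, 14H45, 14D06}

\begin{abstract}
We give a short proof of a theorem of Hilario and St\"ohr on regular curves of
arithmetic genus three and geometric genus one in characteristic two. The
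theorem concerns the curves with a single non-smooth point that becomes rational
on the normalized Frobenius pullback. We show that such a curve is a split
double cover $w^2=f$ of an elliptic curve, where $f$ lies in a four-dimensional
Riemann--Roch space. The criterion for hyperellipticity, the quartic equation
and the converse are then obtained by differentiating $f$.
\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic a morphism between smooth varieties can have only
singular fibres. This failure of Bertini's theorem, discovered by Zariski, is
visible on the generic fibre, which is regular but not smooth over the function
field of the base. When the generic fibre is a geometrically integral curve, its
geometric genus $\ov g$ is then smaller than its arithmetic genus $g$, and Tate
\cite{Tate52} showed that the characteristic satisfies $p\leq 2(g-\ov g)+1$.

For $g=1$ one finds the quasi-elliptic fibrations of Bombieri and Mumford
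\cite{BM76}, and the case $g=p=2$ is the subject of \cite{SiSt16}. Plane
quartics, which have $g=3$, were studied for $p=7$ in \cite{St04}, for $p=5$ in
\cite{St07}, and for $p=3$ in \cite{Sal11} and \cite{BMSa25}. For $p=2$ Hilario
and St\"ohr classified the quartics with $\ov g=0$ \cite{HiSt24}. Hilario and
Posva \cite{HiPo26} have recently constructed models of some of these curves as
inseparable double covers of quasi-elliptic surfaces.

This note deals with the case $g=3$, $\ov g=1$ and $p=2$. Its purpose is to give
a simpler proof of the main result of \cite{HiSt25}.

\begin{thm}[Hilario--St\"ohr]\label{main}
Let $K$ be a field of characteristic two, and let $C|K$ be a regular proper
geometrically integral curve with $g=3$ and $\ov g=1$. Suppose that $C$ has
exactly one non-smooth point $\pp$, and that $\pp$ lies over a rational point
$\pp_1$ of the normalized Frobenius pullback $C_1|K$. Then $C_1$ is an elliptic
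curve, and its invariant $j$ has the following properties.
\begin{enumerate}[\upshape (a)]
\item $j=0$ if and only if $C$ is hyperelliptic.
\item If $C$ is not hyperelliptic, then $j$ is a non-zero square in $K$, and
there are $a,b,c,e\in K$ with $b\notin K^2$ and $c^2e^2j=1$ such that $C$ is
isomorphic to the plane quartic
\begin{equation}\label{quartic}
cx^4+(z^2+by^2+abx^2)\bigl(e(z^2+by^2+abx^2)+y^2+xy+ax^2\bigr)=0.
\end{equation}
Conversely, for all $a,b,c,e\in K$ with $b\notin K^2$ and $ce\neq0$, this quartic
satisfies the hypotheses on $C$, is not hyperelliptic, and has $j=(ce)^{-2}$.
\end{enumerate}
\end{thm}

\noindent
As in \cite{HiSt25}, \emph{hyperelliptic} means that $K(C)$ is a quadratic
extension of a function field of genus zero over $K$.

The only earlier proof we know of is the one in \cite[Section~2]{HiSt25}. It
generates $K(C)$ over $K(C_1)$ by a function whose only pole is $\pp$, and
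computes singularity degrees from Laurent expansions by the algorithm of Bedoya
and St\"ohr \cite{BedSt87}. The points different from $\pp$ are controlled by
two plane sextic models, and the second Frobenius pullback is used to show that
$j$ is a square.

We choose instead a generator that describes all local rings of $C$ at once. In
Section~\ref{covers} we obtain it by splitting the direct image of $\OO_C$ as
$\OO_{C_1}\oplus\OO_{C_1}(-\pp_1-\fq_1)\,w$, where $\fq_1$ is a rational point.
By the Jacobian criterion, the hypothesis on the non-smooth point becomes the
identity
\[ \dv(df)=2\pp_1-2\fq_1 \quad\text{on $C_1$, where $f=w^2$.} \]
Thus $\fq_1$ is either the origin $\pp_1$ or a rational point of order two. In
Section~\ref{forms} we see that these are the hyperelliptic and the quartic
case, and that the rationality of $\fq_1$ is what makes $j$ a square. The
conditions we find are necessary and sufficient, so the converse needs no
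separate argument. None of the tools listed in the previous paragraph is used.
We rely only on textbook facts about curves \cite{Liu02}, chiefly the
Riemann--Roch theorem, and on the formulae for Weierstrass equations
\cite{Tate74}.

The description of a double cover by a line bundle and local equations is
classical; see \cite[Section~0.1]{CD89}, \cite{Ek88}, or the summary in
\cite[Section~2.2]{Con21}. Measuring non-smoothness by the order of a
differential is also the principle behind \cite{BedSt87}. From \cite{HiSt25} we
keep the idea of viewing $C$ over a Weierstrass model of $C_1$, the last
substitution in the proof of Theorem~\ref{normal}, and the conic and the
elimination in the proof of Proposition~\ref{plane}. What we add is the use of
the splitting and of the divisor of $df$ to carry out the classification.

\section{Inseparable double covers of elliptic curves}\label{covers}

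We fix a field $K$ of characteristic two, and call a curve \emph{admissible} if
it satisfies the hypotheses of Theorem~\ref{main}. Differentials, degrees and
Euler characteristics are taken over $K$.

Let $C$ be a regular proper geometrically integral curve with function field
$F$. Its normalized Frobenius pullback $C_1$ is the regular proper model of the
subfield $F_1=KF^2$, which has index two in $F$. The morphism $\pi:C\to C_1$ is
finite and purely inseparable, hence bijective. Squaring maps $\ov KF$
isomorphically onto $\ov KF_1$ and $\ov K$ onto itself, so $C$ and $C_1$ have the
same geometric genus. If $C$ is admissible then $C_1$ is smooth. Indeed,
$C_1\setminus\{\pp_1\}$ is the base change of the smooth curve
$C\setminus\{\pp\}$ along the Frobenius map of $K$, and $\pp_1$ is smooth because
it is regular and rational. Thus $C_1$ is an elliptic curve with origin $\pp_1$.

To go in the opposite direction, let $E|K$ be any elliptic curve with origin
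$\pp_1$. We choose a rational point $\fq_1$, possibly equal to $\pp_1$, and a
function
\[ f\in H^0(2D), \quad\text{where } D:=\pp_1+\fq_1. \]
The rule $w^2=f$ makes $\OO_E\oplus\OO_E(-D)\,w$ into an $\OO_E$-algebra, whose
spectrum is a flat double cover $X(D,f)\to E$. If $t$ is a local equation of $D$
at a closed point $P\in E$, then near $P$ the cover is the hypersurface
\begin{equation}\label{local}
Z^2=h, \quad\text{where } Z=tw \text{ and } h=t^2f\in\OO_{E,P},
\end{equation}
in the smooth surface $E\times\mathbb{A}^1$. In particular, exactly one point
lies over $P$. We denote by $\mm$ the maximal ideal of $\OO_{E,\pp_1}$.

\begin{prop}\label{split}
Up to isomorphism, the admissible curves are precisely the covers $X(D,f)$ that
satisfy the following two conditions.
\begin{enumerate}[\upshape (i)]
\item $df\neq0$ and $\dv(df)=2\pp_1-2\fq_1$.
\item $t^2f\equiv b \pmod{\mm^2}$ for some $b\in K\setminus K^2$, where $t$ is a
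local equation of $D$ at $\pp_1$.
\end{enumerate}
The normalized Frobenius pullback of such a cover is $E$, and its non-smooth
point lies over $\pp_1$.
\end{prop}

Condition (ii) does not depend on $t$, because the square of a unit is congruent
modulo $\mm^2$ to the square of a non-zero constant.

\begin{proof}
Let $C$ be admissible and put $E=C_1$. As $E$ is normal, the rank-one sheaf
$\MM=\pi_*\OO_C/\OO_E$ is torsion-free, hence invertible. By Riemann--Roch,
\[ \deg\MM=\chi(\MM)=\chi(\OO_C)-\chi(\OO_E)=-2. \]
Thus $\MM^{-1}(-\pp_1)$ has degree one, and so it has a non-zero section, whose
divisor is a rational point $\fq_1$. This gives $\MM\cong\OO_E(-D)$ with
$D=\pp_1+\fq_1$. The sequence
\[ 0\longrightarrow\OO_E\longrightarrow\pi_*\OO_C\longrightarrow\OO_E(-D)
\longrightarrow0 \]
splits, since its class lies in $H^1(E,\OO_E(D))=0$. Hence
$\pi_*\OO_C=\OO_E\oplus\OO_E(-D)\,w$ for some $w\in F$. The function $f=w^2$
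belongs to $F_1=K(E)$. It lies in $H^0(2D)$, because $t^2f=(tw)^2$ is regular
wherever $t$ is a local equation of $D$. Therefore $C\cong X(D,f)$.

Now let $X=X(D,f)$ be an arbitrary cover. By the Jacobian criterion applied to
\eqref{local}, the point over $P$ is non-smooth if and only if $dh=t^2\,df$
vanishes at $P$. If $df=0$ this happens for every $P$. Otherwise it happens
exactly on the support of the effective divisor $\dv(df)+2D$, which has degree
four. Condition (i) says that this divisor is $4\pp_1$. So (i) holds if and only
if the non-smooth locus of $X$ consists of the point over $\pp_1$.

Assume (i), and take $P=\pp_1$ in \eqref{local}. As $P$ is rational and $dh$
vanishes there, we have $h\equiv b\pmod{\mm^2}$ with $b\in K$. The local ring of
$X$ over $P$ is $R=\OO_{E,P}[Z]/(Z^2-h)$. If $b\notin K^2$ then
$R/\mm R=K[Z]/(Z^2-b)$ is a field, so the maximal ideal of $R$ is principal and
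$R$ is regular. If $b=\beta^2$ with $\beta\in K$, then
$Z^2-h=(Z-\beta)^2-(h-b)$ lies in the square of the maximal ideal
$(\mm,Z-\beta)$, so $R$ is not regular. Hence $X$ is regular if and only if (ii)
holds. In particular, the cover obtained above from an admissible curve
satisfies (i) and (ii).

It remains to check the other requirements of admissibility when (i) and (ii)
hold. As $df\neq0$, the function $f$ is not a square in $\ov K(E)$, and so the
flat cover $X$ is geometrically integral. Its function field $F=K(E)(w)$
satisfies $KF^2\subseteq K(E)$, with equality because both subfields have index
two. Thus $E$ is the normalized Frobenius pullback of $X$, and $\ov g=1$.
Finally, $\chi(\OO_X)=\chi(\OO_E)+\chi(\OO_E(-D))=-2$, that is, $g=3$.
\end{proof}

\section{Normal forms and plane quartic models}\label{forms}

We recall from \cite{Tate74} that the elliptic curves over $K$ are given by the
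equations
\[ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 \]
with non-zero discriminant $\Delta$. The functions $x$ and $y$ have poles of
orders two and three at the origin $\pp_1$, and no other poles. In
characteristic two the negative of a point $(x,y)$ is $(x,y+a_1x+a_3)$, and the
differential
\[ \omega=\frac{dx}{a_1x+a_3} \]
has neither zeros nor poles. Moreover $j=a_1^{12}/\Delta$, where $\Delta=a_3^4$
if $a_1=0$, and $\Delta=a_1^4a_4^2$ if $a_3=a_6=0$.

Solving conditions (i) and (ii) in these coordinates leads to the normal forms
of \cite[Theorem~2.1]{HiSt25}, in a slightly different shape (see
Remark~\ref{compare}).

\begin{thm}\label{normal}
Let $C$ be an admissible curve with function field $F$, and let $j$ be the
invariant of $C_1$. Then $F_1=K(x,y)$ and $F=F_1(w)$, where the generators
satisfy the following equations with coefficients in $K$.
\begin{enumerate}[\upshape (a)]
\item If $j=0$, then
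\[ y^2+a_3y=x^3+a_2x^2+a_4x+a_6, \qquad w^2=bx^2+cx+d, \]
where $a_3\neq0$, $c\neq0$ and $b\notin K^2$.
\item If $j\neq0$, then with $v:=y/x$ we have
\[ y^2+xy=x^3+ax^2+\eta x, \qquad w^2=bv^2+ab+c/x, \]
where $\eta\neq0$, $c\neq0$, $b\notin K^2$ and $j=\eta^{-2}$.
\end{enumerate}
Conversely, every such choice of coefficients arises from an admissible curve.
\end{thm}

\begin{proof}
By Proposition~\ref{split}, both directions follow once we list all $E$, $\fq_1$
and $f$ that satisfy (i) and (ii). We distinguish two cases according to the
position of $\fq_1$. The first will give $j=0$ and the second $j\neq0$.

\medskip
(a) Let $\fq_1=\pp_1$. Then $x^2,y,x,1$ is a basis of $H^0(2D)$, and $t=1/x$ is
a local equation of $D$ at $\pp_1$. After multiplication by $t^2$, the first
basis element becomes $1$ and the others vanish at $\pp_1$ to orders $1,2,4$. So
(ii) is equivalent to
\[ f=bx^2+cx+d \quad\text{with } b,c,d\in K \text{ and } b\notin K^2. \]
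For such a function $df=c\,dx=c(a_1x+a_3)\,\omega$. Hence (i) holds if and only
if $c\neq0$ and $a_1=0$. When $a_1=0$ we have $j=0$, and $\Delta\neq0$ means
$a_3\neq0$.

\medskip
(b) Let $\fq_1\neq\pp_1$. Condition (i) makes $2\pp_1-2\fq_1$ the divisor of the
function $df/\omega$, so we only have to consider points $\fq_1$ of order two.
Since $\fq_1$ is rational, we can translate $x$ and $y$ so that $\fq_1=(0,0)$.
Then $a_6=0$, and $\fq_1$ has order two if and only if $a_3=0$. In that case
$\Delta=a_1^4a_4^2\neq0$, and by rescaling $x$ and $y$ we arrange $a_1=1$. Thus
the pairs $(E,\fq_1)$ to be considered are exactly
\[ y^2+xy=x^3+ax^2+\eta x, \quad \fq_1=(0,0), \quad
\text{where } a\in K,\ \eta\in K^*. \]
Here $j=\eta^{-2}$, $\omega=dx/x$ and $\dv(x)=2\fq_1-2\pp_1$. Division by $x^2$
gives
\begin{equation}\label{v}
v^2+v+a=x+\eta/x.
\end{equation}
The right-hand side has pole divisor $2D$. Hence $v$ has pole divisor $D$, and
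$t=1/v$ is a local equation of $D$ at $\pp_1$. The functions $v^2,v,1,1/x$ lie
in the four-dimensional space $H^0(2D)$. After multiplication by $t^2$, the
first becomes $1$ and the others vanish at $\pp_1$ to orders $1,2,4$. So they
form a basis, and (ii) is equivalent to
\[ f=bv^2+d+c/x \quad\text{with } b,c,d\in K \text{ and } b\notin K^2. \]
For such a function $df=c\,dx/x^2=(c/x)\,\omega$. Hence (i) holds if and only if
$c\neq0$.

Finally, for $\sigma\in K$ the substitution $y\mapsto y+\sigma x$, that is,
$v\mapsto v+\sigma$, replaces $a$ by $a'=a+\sigma+\sigma^2$ and $d$ by
$d'=d+b\sigma^2$, and leaves $b$, $c$ and $\eta$ unchanged. The choice
$\sigma=a+d/b$ gives $d'=a'b$.
\end{proof}

\begin{prop}\label{plane}
Let $C$ be an admissible curve, presented as in Theorem~\ref{normal}.
\begin{enumerate}[\upshape (a)]
\item If $j=0$, then $C$ is hyperelliptic.
\item If $j\neq0$, then $(1:v:w)$ maps $C$ isomorphically onto the quartic
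\eqref{quartic} with $e=\eta/c$, and $C$ is not hyperelliptic.
\end{enumerate}
\end{prop}

\begin{proof}
(a) As $c\neq0$, the equation $w^2=bx^2+cx+d$ defines a smooth projective conic.
So $K(x,w)$ has genus zero and differs from $F$. The field $F$ is obtained from
it by adjoining $y$, which satisfies a quadratic equation.

\medskip
(b) Put $u:=w^2+bv^2+ab$. Then $x=c/u$ and $y=vx$, so $F=K(v,w)$. Equation
\eqref{v} reads $v^2+v+a=c/u+eu$, that is,
\[ c+u\,(eu+v^2+v+a)=0. \]
This is \eqref{quartic} evaluated at $(1,v,w)$. As a polynomial in $w$, the
left-hand side has degree four and leading coefficient $e\in K^*$. It is
irreducible, because $[F:K(v)]=2\,[F_1:K(v)]=2\deg D=4$. Hence \eqref{quartic}
defines an integral plane quartic $Q$, and $(1:v:w)$ is its normalization
$\nu:C\to Q$. Every plane quartic has $\chi(\OO_Q)=-2$, and also
$\chi(\OO_C)=-2$. The sheaf $\nu_*\OO_C/\OO_Q$ therefore has finite support and
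Euler characteristic zero. So it vanishes, and $\nu$ is an isomorphism.

We recall why a regular plane quartic is not hyperelliptic. By Riemann--Roch, a
divisor of degree four on $C$ with $h^0\geq3$ is canonical and has $h^0=3$. This
applies to a line section of $Q$, so the ratios of canonical sections generate
$F$. If $F$ had a subfield $F'$ of genus zero and index two, it would also apply
to the pullback of an anticanonical divisor of $F'$, because on $F'$ that divisor
has degree two and $h^0=3$. All ratios of canonical sections would then lie in
$F'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{covers} that $C_1$ is elliptic. Item (a) and the first
assertion of item (b) follow from Theorem~\ref{normal} and
Proposition~\ref{plane}, since $j=\eta^{-2}=(ce)^{-2}$ when $j\neq0$. Given
$a,b,c,e$ with $b\notin K^2$ and $ce\neq0$, put $\eta=ce$. The converse part of
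Theorem~\ref{normal} provides an admissible curve with these coefficients and
with $j=(ce)^{-2}$. By Proposition~\ref{plane} it is not hyperelliptic and is
isomorphic to the quartic \eqref{quartic}.
\end{proof}

\begin{rem}\label{compare}
The exact equations of \cite[Theorem~2.1]{HiSt25} are recovered as follows. In
case (b) the function $z=xw$ satisfies $z^2=by^2+abx^2+cx$. In case (a) the
substitution $x\mapsto x+a_2$ removes $a_2$, and then
$(x,y)\mapsto(\mu^2x,\mu^3y)$ with $\mu=a_3c$ makes $c=a_3^{-1}$.

In the quartic case the point $\fq_1$ also appears in \cite{HiSt25}, where it is
found from the singular locus of a sextic model and recognized afterwards as the
point of order two. Condition (i) explains its role. The divisor $\pp_1-\fq_1$
is half the divisor of an exact differential, so it represents the canonical
theta characteristic of $C_1$ (see \cite{Mum71}). An admissible curve is thus
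hyperelliptic if and only if this theta characteristic is trivial.
\end{rem}

\end{document}
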